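# An exact counting rule for the electronic activity of boron and phosphorus in a-Si and a-Si:H

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Simulations of small cells have identified a few doping and non-doping configurations of B and P in a-Si:H, and suggest that bond-centered H deactivates B only within about 6 Å. We replace this list by a theorem. For the full nearest-neighbor $sp^3$ Hamiltonian, we bound the number of levels below a given energy by using matrices of size at most 4×4, two per atom. For networks with near-ideal local geometry, we prove that an explicit energy window is empty, and that the net number of carriers is exactly $N_{P4}-N_{B4}+N_{BC}$. The three terms count four-fold P, four-fold B and bond-centered H. This holds for every size, ring structure, set of dihedral angles, concentration and degree of clustering. Each dangling bond changes the count by at most one. Thus bond-centered H compensates B at every distance and never compensates P. For arbitrarily strained hosts with a gap, we prove a conditional version for well-separated defects, in which the energy gained by compensation stays finite at infinite separation. All results are analytic.

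## INTRODUCTION

Doping of a-Si:H with B or P is possible [1], but inefficient. In c-Si the lattice forces an impurity to be four-fold. In an amorphous network the impurity may instead obey the *8-N* rule [2], or be compensated by a dangling bond (DB) [3].

First-principles work has added a role for H [4] and for hole traps at strained sites [5]. Cai and Drabold [6] relaxed 64-atom models containing up to 12.5% B or P. They found that tetrahedral impurities dope, even with one H neighbor, and that gap states appear at high concentration. They also reported that H at a Si-Si bond center (BC) passivates B within a range of about 6 Å, which they tentatively related to the exciton radius. Pandey *et al.* [7] showed that strained sites attract H, and Hussein *et al.* [8] recently treated single dopants in 216-atom cells with a hybrid functional. However, such calculations decide one structure at a time, and 6 Å is about half the edge of a 64-atom cell.

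Results for all networks go back to Weaire and Thorpe [9], who proved that a two-parameter Hamiltonian has a gap for any four-fold topology. Our counting of bonding and antibonding subspaces descends from their work and Heine's [10]. Hulin [11] and Cohen *et al.* [12] considered further interactions. The formal charges that we obtain are those of ordinary chemistry, and compensation of acceptors by H⁺ is well known in c-Si [13]. To our knowledge, it has not been proved that these charges fix the Fermi level of a network containing arbitrary amounts of B, P and H.

In this paper, we give such a proof, with explicit energy bounds. We first derive an atom-by-atom test. We then apply it to B, to P and to H passivation, and finally consider strain.

## THEORY

### Model

A network is a finite cluster or periodic cell. Each Si, B or P atom has real orbital amplitudes $(s_i,\mathbf p_i)$. Each H has only $s_i$. Let $\mathbf n_{ij}$ be the direction of bond $ij$ seen from atom $i$, and put $\sigma_{ij}=\mathbf p_i\cdot\mathbf n_{ij}$ and $\boldsymbol\pi_{ij}=\mathbf p_i-\sigma_{ij}\mathbf n_{ij}$. With Harrison's parameters [14], and energies in eV,

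$$\langle\mathcal H\rangle=\sum_i h_i-2\sum_{\rm bonds}w_{ij}\big[1.40\,s_is_j+1.84(s_i\sigma_{ji}+\sigma_{ij}s_j)+3.24\,\sigma_{ij}\sigma_{ji}+0.81\,\boldsymbol\pi_{ij}\cdot O_{ij}\boldsymbol\pi_{ji}\big].\tag{1}$$

Here $w_{ij}=7.62/d_{ij}^2$, with the bond length $d_{ij}$ in Å, and $h_i=\varepsilon_ss_i^2+\varepsilon_p|\mathbf p_i|^2$. The pair $(\varepsilon_s,\varepsilon_p)$ is $(-13.55,-6.52)$ for Si, $(-12.54,-6.64)$ for B and $(-17.10,-8.33)$ for P. For H, $\varepsilon_s=-13.6$.

For a structure in space, $O_{ij}=1$. More generally, we let each atom have its own frame, and let $O_{ij}$ be any isometry between the two planes normal to the bond. One can then keep the rings and dihedral angles of any real model while idealizing its bond angles, in the spirit of Ref. [9].

A BC H forms a straight Si-H-Si *bridge*, which we count as one bond $ij$. The bridge retains the direct Si-Si term of Eq. (1). Its H orbital couples to the two Si atoms by the same formula, with strengths $g_{ij}$ and $g_{ji}$ in place of $w$. All other bonds are *ordinary*.

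Let the network have $N_e$ valence electrons and $N(E)$ levels below $E$, not counting spin. Define

$$q=N_e-2N(E).$$

If $E$ lies in a gap, then $q>0$ means that $q$ electrons lie above the gap, and $q<0$ means that $|q|$ holes lie below it. As in Ref. [6], doping refers to this shift of the Fermi level. A network with $q=0$ is non-doping.

### A local test

At each end of a bond, define

$$x_{ij}=\sqrt{1.4}\,\big(s_i+\tfrac{1.84}{1.4}\sigma_{ij}\big),\qquad r_{ij}=0.8217\,\sigma_{ij}^2+0.81|\boldsymbol\pi_{ij}|^2,$$

$$y_{ij}=1.8\,\sigma_{ij}+\tfrac{1.84}{1.8}s_i,\qquad r'_{ij}=0.3551\,s_i^2+0.81|\boldsymbol\pi_{ij}|^2 .$$

The four-digit constants stand for $3.24-1.84^2/1.4$ and $1.4-1.84^2/3.24$. The bracket in Eq. (1) can be written as $x_{ij}x_{ji}+R$, or as $y_{ij}y_{ji}+R'$. Choose positive weights with

$$a_{ij}a_{ji}\le w_{ij}^2\le b_{ij}b_{ji}.$$

The Cauchy-Schwarz inequality gives

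$$2w_{ij}|R|\le b_{ij}r_{ij}+b_{ji}r_{ji},\qquad 2w_{ij}|R'|\le b_{ij}r'_{ij}+b_{ji}r'_{ji}.\tag{2}$$

To every atom other than a BC H we assign two quadratic forms on its own orbitals:

$$L_i=h_i+\sum_j(a_{ij}x_{ij}^2-b_{ij}r_{ij}),\qquad U_i=h_i-\sum_j(a_{ij}y_{ij}^2-b_{ij}r'_{ij}).\tag{3}$$

The weights used for $L$ and for $U$ may differ. A bridge enters $L_i$ with $a_{ij}=w_{ij}g_{ij}/g_{ji}$ and $b_{ij}=w_{ij}$. In $U_i$, the bridge contributes $+w_{ij}r_{ij}$ instead, and $U_i$ is restricted to the subspace $x_{ij}=0$.

Let atom $i$ have $m_i$ orbitals, $z_i$ bonds and $Z_i$ valence electrons. Let $N_b$ be the total number of bonds, of which $N_{BC}$ are bridges. Sums over $i$ below omit the BC H atoms.

**Theorem 1.** *Let $E>-13.6$, and let $1.4\,g_{ij}g_{ji}\ge w_{ij}(E+13.6)$ on every bridge. Suppose that $L_i$ has at most $\ell_i$ eigenvalues $\le E$, and that $U_i$ has at most $u_i$ eigenvalues $\ge E$. Then*

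$$N_b+\sum_i(m_i-z_i-u_i)\;\le\;\#\{\text{levels}<E\}\;\le\;\#\{\text{levels}\le E\}\;\le\;N_b+\sum_i\ell_i.\tag{4}$$

*Proof.* For the upper bound, restrict each atom to the span of the eigenvectors of $L_i$ above $E$. On each ordinary bond impose $\sqrt{a_{ij}}\,x_{ij}=-\sqrt{a_{ji}}\,x_{ji}$. Then

$$-2w_{ij}x_{ij}x_{ji}\ge a_{ij}x_{ij}^2+a_{ji}x_{ji}^2 .$$

On a bridge, put $\Delta=E+13.6$ and $f=\sqrt{1.4}\,(g_{ij}x_{ij}+g_{ji}x_{ji})$. The H orbital contributes $-\Delta s_H^2-2fs_H$ to $\langle\mathcal H-E\rangle$. Impose $s_H=-f/\Delta$, so that this contribution is $f^2/\Delta$. By the hypothesis on bridges,

$$\frac{f^2}{\Delta}-2w_{ij}x_{ij}x_{ji}\ge\frac{w_{ij}}{g_{ij}g_{ji}}(g_{ij}x_{ij}+g_{ji}x_{ji})^2-2w_{ij}x_{ij}x_{ji}=a_{ij}x_{ij}^2+a_{ji}x_{ji}^2 .$$

With Eq. (2), we get $\langle\mathcal H-E\rangle\ge\sum_i\langle L_i-E\rangle>0$ for every nonzero vector satisfying the constraints. There are at most $N_b+\sum\ell_i$ constraints. The min-max principle gives the upper bound.

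For the lower bound, restrict each atom to the span of the eigenvectors of $U_i$ below $E$. On each ordinary bond impose $\sqrt{a_{ij}}\,y_{ij}=\sqrt{a_{ji}}\,y_{ji}$. Then

$$-2w_{ij}y_{ij}y_{ji}\le-a_{ij}y_{ij}^2-a_{ji}y_{ji}^2 .$$

On a bridge $x_{ij}=x_{ji}=0$, so the H orbital decouples and lies below $E$. The direct term is at most $w_{ij}(r_{ij}+r_{ji})$. Hence $\mathcal H-E$ is negative definite on this subspace.

There are $\sum m_i+N_{BC}$ orbitals and at most $\sum u_i+N_b+N_{BC}$ constraints. Since $\sum z_i=2N_b$, the dimension of the subspace is at least the left side of Eq. (4). ∎

Suppose that the hypotheses hold with the same $\ell_i,u_i$ throughout an interval. That interval then contains at most $D=\sum_i(\ell_i+u_i+z_i-m_i)$ levels. Also $N_e=2N_b+\sum_i(Z_i-z_i)+N_{BC}$, so that

$$0\le q-\Big[N_{BC}+\sum_i(Z_i-z_i-2\ell_i)\Big]\le 2D.\tag{5}$$

When $a_{ij}=b_{ij}$, put $W=\sum_ja_{ij}$, $\mathbf v=\sum_ja_{ij}\mathbf n_{ij}$ and $S=\sum_ja_{ij}\mathbf n_{ij}\mathbf n_{ij}^T$. Equation (3) becomes

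$$L=\begin{pmatrix}\varepsilon_s+1.4W&1.84\,\mathbf v^T\\1.84\,\mathbf v&\varepsilon_p-0.81W+2.4066\,S\end{pmatrix},\quad U=\begin{pmatrix}\varepsilon_s-0.6899W&-1.84\,\mathbf v^T\\-1.84\,\mathbf v&\varepsilon_p+0.81W-4.05\,S\end{pmatrix}.\tag{6}$$

## DISCUSSION

We set $t_{\rm Si}=1.38$, $t_{\rm B}=2.40$ and $t_{\rm P}=1.55$. Ordinary bonds between these atoms are given $w_{ij}=\sqrt{t_it_j}$. This corresponds to lengths of 2.35 Å (Si-Si), 2.05 Å (Si-B), 2.28 Å (Si-P), 1.78 Å (B-B), 2.22 Å (P-P) and 1.99 Å (B-P).

We call a network *ideal* if it is assembled, in any way, from the following units.

1. Regular tetrahedral Si, B (B4) or P (P4), with any neighbors, including H.
2. Terminal H, no more than 1.69, 1.47 or 1.64 Å from Si, B or P, respectively.
3. Bridges with $w=0.75$ and $g_{ij}=g_{ji}=3$, that is, Si-H lengths of 1.59 Å. Each end Si has three ordinary bonds with three-fold symmetry about the bridge. They make an angle with the bridge whose cosine is $-c$, where $1/6\le c\le1/3$ (99.6° to 109.5°).
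4. Planar B (B3) with 120° angles, or pyramidal P (P3) with equal angles between 90° and 97°. Each neighbor is a Si of type 1 that has no other three-fold dopant neighbor.
5. Si with a DB, meaning a regular tetrahedron with one bond missing.

**Table 1.** Local counts, and the open intervals of $E$ in which they hold. The B3 and P3 rows include the effect on the Si neighbors, which keep $\ell=u=0$.

| Unit | $(\ell,u)$ | Contribution to $q$ | Interval (eV) |
|---|---|---|---|
| Tetrahedral Si | (0,0) | 0 | (−9.50, −6.57) |
| Terminal H | (0,0) | 0 | (−13.6, −6.46) |
| B4 | (0,0) | −1 | (−11.82, −6.72) |
| B3 | (0,1) | 0 | (−9.50, −8.69) |
| P4 | (0,0) | +1 | (−11.67, −8.42) |
| P3 | (1,0) | 0 | (−8.81, −8.42) |
| Bridge | (0,0) at each end | +1 | (−10.0, −8.42) |
| Si with a DB | (1,1) | between −1 and +1 | (−9.50, −6.57) |

**Theorem 2.** *For an ideal network, let $I$ be the intersection of the intervals of the units present, and let*

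$$Q=N_{P4}-N_{B4}+N_{BC}.$$

*If there is no DB, then $I$ contains no level and $q=Q$ throughout $I$. With $N_{DB}$ dangling bonds, $I$ contains at most $N_{DB}$ levels and $|q-Q|\le N_{DB}$.*

The window $I$ always contains $(-8.81,-8.69)$. Without three-fold dopants it contains $(-9.50,-8.42)$.

Table 1 gives $D=N_{DB}$, and makes the bracket in Eq. (5) equal to $Q-N_{DB}$. To prove Theorem 2 we therefore need only verify the table. We do so for the host, then for B, P and BC H. Unless stated otherwise, $a_{ij}=b_{ij}=t_i$ on Si, B and P, and $a_{ij}=b_{ij}=w_{ij}^2/t_j$ on terminal H.

A tetrahedral atom has $W=4t$, $\mathbf v=0$ and $S=4t/3$, *whatever its neighbors are*. Its $s$ and $p$ eigenvalues are

$$L:\ \ \varepsilon_s+5.6t,\ \ \varepsilon_p-0.0312t;\qquad U:\ \ \varepsilon_s-2.7595t,\ \ \varepsilon_p-2.16t.\tag{7}$$

For Si these are $-5.822,\,-6.563$ and $-17.36,\,-9.501$.

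A terminal H has $w^2\ge5.1\,t_j$. Hence $L=-13.6+1.4w^2/t_j\ge-6.46$, and $U<-13.6$.

Removing a bond from Si lowers $L$ by at most the rank-one form $tx^2$, and raises $U$ by at most $ty^2$. Thus $\ell=u=1$ is valid for a DB.

### Boron doped a-Si

For B4, Eq. (7) gives $0.90,\,-6.715$ for $L$ and $-19.16,\,-11.824$ for $U$.

For B3, the eigenvalues of $U$ are $-17.5$, $-15.4$ (twice) and $-0.81$, so $u=1$. For $L$ we take $b=0.84$ at the B end and $b=3.95$ at the Si end of each bond. This is allowed because $0.84\times3.95>w^2=3.312$. The eigenvalues on B are then $-2.46$, $0.01$ (twice) and

$$-6.64-3(0.81)(0.84)=-8.681.$$

On each Si neighbor, $L\ge-6.563-0.8217(3.95-1.38)>-8.68$. This verifies both B rows.

We conclude that a network of tetrahedral Si, B4 and terminal H has no level in $(-9.50,-6.72)$, and has exactly one hole per B. This covers B with an H neighbor, B dimers and clusters of any size, at concentrations up to 100%. In this model, concentration and clustering alone cannot create mid-gap states. Such states require strain or coordination defects, in agreement with the assignment of the cluster states in Ref. [6] to miscoordinated Si.

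### Phosphorus doped a-Si

For P4, Eq. (7) gives $-8.42,\,-8.378$ for $L$ and $-21.38,\,-11.678$ for $U$.

For P3 with bond angle $\theta$, let $c$ be the cosine of the angle between a bond and the symmetry axis. Then $c^2=(1+2\cos\theta)/3$ lies in $[1/4,1/3]$. Each form splits into a doubly degenerate transverse eigenvalue and a 2×2 axial block.

The transverse eigenvalue of $L$ is $-12.097+5.595(1-c^2)>-8.37$. The axial block has diagonal entries $\ge-10.59$ and an off-diagonal entry of magnitude $8.556c>4.27$. Its upper eigenvalue therefore exceeds $-6.32$, so $\ell=1$ is valid.

For $U$ we take $b=0.96$ at the P end and $b=2.23$ at the Si end, so that the product exceeds $w^2=2.139$. On each Si neighbor, $U\le-9.5008+0.81(2.23-1.38)<-8.81$. On P, the transverse eigenvalue is below $-11.7$, and the axial block is

$$\begin{pmatrix}-20.936&-8.556c\\-8.556c&-5.997-17.399c^2\end{pmatrix}.$$

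After adding 8.81 to the diagonal, the first entry is negative and the determinant is $137.8c^2-34.1>0$. Hence $u=0$, which verifies both P rows.

Thus each P4 supplies one electron, with or without H or P neighbors, and P3 supplies none. Four-fold P may narrow the gap, but cannot close it at any concentration.

The window $(-9.50,-8.42)$ is optimal up to rounding. Diamond Si has the level $\varepsilon_p-2.16t=-9.501$, and the diamond lattice of P has the level $\varepsilon_s+5.6t=-8.42$. Both are ideal networks.

### H passivation in B doped a-Si:H

It remains to check the bridge. The hypothesis of Theorem 1 holds, since $12.6>0.75(E+13.6)$ in the interval concerned.

At either end of the bridge, $L$ has $W=4.89$ and an axial vector $\mathbf v$ with component $0.75-4.14c$. The eigenvalues of $S$ are $0.75+4.14c^2$ (axial) and $2.07(1-c^2)\ge1.84$ (transverse). The transverse eigenvalue of $L$ thus exceeds $-6.06$. The axial block of $L+8.42$ has first entry $1.716$ and determinant

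$$1.716\,(9.963c^2-0.256)-1.84^2(0.75-4.14c)^2 .$$

This is concave in $c$, and equals $0.02$ at $c=1/6$ and $0.12$ at $c=1/3$. Hence $L>-8.42$ over the whole range.

The transverse eigenvalue of $U$ is at most $-6.52+0.81(4.89)-4.05(1.84)<-10.0$. In the axial sector,

$$U\le-16.40s^2+15.24c\,s\sigma-2.55\sigma^2 .$$

The restriction $x=0$ sets $s=-1.314\sigma$. The cross term is then negative, and the remaining eigenvalue is below $-11.3$. This completes Table 1 and the proof of Theorem 2. ∎

A single B4 and a single BC H have $Q=0$. This includes the B-Si-H-Si and B-Si-Si-H-Si structures of Ref. [6], but $Q$ contains no distance. **In an ideal network, one BC H cancels one B4 wherever the two are placed.** For a B-doped network without DBs, the net number of holes per B atom is exactly

$$(N_{B4}-N_{BC})/N_B .$$

This differs sharply from a 6 Å rule. A sphere of that radius holds about 45 atoms. If B4 and BC H are placed independently, each at 0.1%, the rule leaves about 96% of the B active. Theorem 2 leaves no holes at all.

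The range seen in Ref. [6] may instead describe whether a direct relaxation brings H into a proper bridge. We have not tested this interpretation.

### H passivation in P doped a-Si:H

A P4 and a BC H have $Q=2$ at every separation, so H in a bridge cannot passivate P. This agrees with hybrid-functional results for c-Si, where P-Si-H-Si is a double donor [15].

Now add one H to an ideal network with $Q=1$, whose only dopant is one P4. Suppose that there are no DBs before or after, and that the other H atoms stay where they are. Theorem 2 shows that $Q=0$ is reached only if P becomes three-fold and the new H is terminal. Within this class, the reconstruction observed in Ref. [6] is the only way to passivate P.

This route does have a range. Let X be the Si that receives the H, and compare the bonds between non-hydrogen atoms before and after. At P and at X, one more bond is broken than formed. At every other atom the two numbers are equal.

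Pair broken bonds with new bonds at each atom, and follow the pairing from the unpaired bond at P. The resulting trail must end at X, and it alternates between $k$ broken and $k-1$ new bonds. If each of these pairs of atoms finishes at most $\lambda$ apart, then

$$d({\rm P,X})\le(2k-1)\lambda .$$

Thus passivation of P by this route requires a number of bond changes that grows with distance. Compensation of B requires no rebonding between B and H.

### Strained networks

We first give two explicit tolerances for networks without three-fold dopants. Each applies with the other kind of distortion absent.

*Bond lengths.* Let the ordinary bonds between non-hydrogen atoms have $w$ within a factor $1\pm\kappa$ of the ideal value. On those atoms use $a=(1-\kappa)t$ and $b=(1+\kappa)t$ for the ordinary bonds.

We have $x^2+r=y^2+r'$. The sum of this form over the ordinary bonds has norm 6.48 at a tetrahedral atom, and less at a bridge end or DB. Each bound therefore moves by at most $6.48\kappa t$. For $\kappa=0.04$, or about 2% in length, Theorem 2 holds with $I=(-9.14,-8.83)$.

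*Bond angles.* Suppose that there is no P, and let every angle at the atoms of type 1 deviate by up to 3°. The Gram matrix $\Gamma$ of the four bond directions changes by less than 0.05 in each off-diagonal entry, and so by less than 0.15 in norm. Hence $S\ge1.183t$.

The ideal $\Gamma$ annihilates $\mathbf 1=(1,1,1,1)$, so $|\Gamma\mathbf 1|\le0.3$. Since $t^3|\Gamma\mathbf 1|^2=\mathbf v^TS\mathbf v$, we get $|\mathbf v|^2\le0.0761t^2$.

By Eq. (6), it suffices that the $s$ and $p$ diagonal blocks lie on the correct side of $E$, with margins whose product exceeds $1.84^2|\mathbf v|^2$. We test $U$ at $-8.60$ and $L$ at $-8.42$.

- For Si, the products are at least $8.75\times0.06$ and $2.59\times1.35$. Both exceed 0.491.
- For B, they are at least $10.5\times1.76$ and $9.3\times0.83$. Both exceed 1.49.

Theorem 2 therefore holds with $I=(-8.60,-8.42)$.

This angular tolerance is within a factor of about two of the best possible. Strain diamond Si tetragonally at fixed bond length, opening two angles to $\theta$. The zone-center $p$ state along the axis has energy $-2.049-11.178(1+\cos\theta)$. It sweeps through all of $(-9.50,-8.42)$ as $\theta$ opens by 6°.

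Real a-Si has an angular spread near 10°, so it needs a hypothesis that goes beyond single atoms. We assume that the host and each isolated defect have a gap, and use standard locality methods [16,17].

Let $\mathcal H_0$ be any tight-binding Hamiltonian with hopping range $\rho$, whose off-diagonal absolute row sums are at most $J$. Let the defects be perturbations $V_k$ with $\|V_k\|\le V_*$, acting in disjoint regions at mutual distances $R_{jk}$. An added H orbital is included in $\mathcal H_0$ as an uncoupled empty level. Let $q=0$ for the host, and let $q_k$ be the value of $q$ with defect $k$ alone.

**Theorem 3.** *Suppose that neither $\mathcal H_0$ nor any $\mathcal H_0+V_k$ has a level closer than $2\delta$ to $E$. Define $\gamma$ by $J(e^{\gamma\rho}-1)=\delta/2$, and put $\tau=V_*+V_*^2/\delta$. Suppose that*

$$\frac{2\tau}{\delta}\sum_{k\ne j}e^{-\gamma R_{jk}}<1\quad\text{for every }j.$$

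*Then the network containing all the defects has no level within $\delta$ of $E$, and $q=\sum_kq_k$.*

*For an acceptor B with $q_B=-1$ and a donor H with $q_H=1$ at distance $R$, the ground-state band energies satisfy*

$$\mathcal E_B+\mathcal E_H-\mathcal E_0-\mathcal E_{BH}=\epsilon_H-\epsilon_B+O(e^{-2\gamma R}).\tag{8}$$

*Here $\epsilon_B<E<\epsilon_H$ are the singly occupied levels of the isolated defects, so $\epsilon_H-\epsilon_B\ge4\delta$.*

*Proof.* Let $z$ be at least $\delta$ from the spectra of $\mathcal H_0$ and of every $\mathcal H_0+V_k$. Put $G=(z-\mathcal H_0)^{-1}$, and let $G_{jk}$ be its blocks between the ranges of $V_j$ and $V_k$.

Let $\phi$ be the distance to region $k$. Conjugation by $e^{\gamma\phi}$ changes $\mathcal H_0$ by at most $J(e^{\gamma\rho}-1)=\delta/2$ in norm. Hence $\|e^{\gamma\phi}Ge^{-\gamma\phi}\|\le2/\delta$, and

$$\|G_{jk}\|\le(2/\delta)e^{-\gamma R_{jk}}.$$

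Let $V=\bigoplus V_k$ on these ranges, with inclusion map $\Pi$, and put $F=V^{-1}-\Pi^TG\Pi$. For real $z$, take the two Schur complements of

$$\begin{pmatrix}\mathcal H_0-z&\Pi\\\Pi^T&-V^{-1}\end{pmatrix}.$$

They show that $z$ is a level of the full system only if $F$ is singular. They also give $N(z)-N_0(z)=n_+(F)-n_+(V^{-1})$, where $n_+$ counts positive eigenvalues.

The diagonal blocks of $F$ have inverses $T_k=V_k+V_k(z-\mathcal H_0-V_k)^{-1}V_k$, of norm at most $\tau$. By hypothesis, the off-diagonal part of $F$ has norm less than $1/\tau$. It can therefore be switched on without an eigenvalue crossing zero. The changes in $N$ add, as do the electron numbers. Applying this for $|z-E|\le\delta$ proves the first statement.

For two defects,

$$\chi(z)=\frac{\det(z-\mathcal H_{BH})\det(z-\mathcal H_0)}{\det(z-\mathcal H_B)\det(z-\mathcal H_H)}=\det(1-T_BG_{BH}T_HG_{HB})=1+O(e^{-2\gamma R}).$$

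Take a circle, centered on the real axis, that passes through $E$ and through a point at least $\delta$ below all four spectra. Put $\Omega=2\sum_{\epsilon<E}(\epsilon-E)$. The argument principle and an integration by parts give

$$\Omega_{BH}+\Omega_0-\Omega_B-\Omega_H=-\frac1{\pi i}\oint\log\chi\,dz=O(e^{-2\gamma R}).$$

Finally, $\mathcal E-\Omega-N_eE$ equals $E-\epsilon_B$ for B and $\epsilon_H-E$ for H. It vanishes for the host and for the pair. The terms $N_eE$ cancel, which gives Eq. (8). ∎

Short-ranged repulsive energies cancel in Eq. (8). For defects of bounded size, a sufficiently large minimum spacing meets the hypothesis however many defects there are. The spacing given by these bounds is very conservative. Any further perturbation of norm below $\delta$, such as a weak Coulomb or strain tail, leaves $q$ unchanged.

Thus, in any gapped host where isolated B is an acceptor and isolated BC H is a donor, compensation cannot fail at *large* separation. The energy it releases also does not decay to zero. A direct test would be to place B4 and a BC H 15 Å apart in a large neutral cell. We predict a non-doping configuration as long as the bridge persists.

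## CONCLUSIONS

For ideal networks of any size and topology, the net number of carriers is $N_{P4}-N_{B4}+N_{BC}$, to within the number of dangling bonds. This one formula contains the doping and non-doping assignments made in Ref. [6] for B and P configurations free of coordination defects on Si. It extends them to every concentration and arrangement, with a window that is optimal in the absence of three-fold dopants. BC H compensates B with no limit on distance. It adds to the doping by P, whose passivation needs rebonding or a compensating defect.

These are theorems about one-electron Hamiltonians at given geometry, and not about self-consistent density functional theory. Harrison's parameters overestimate the Si gap, so the energies in Table 1 are model values. At realistic angular disorder, the exact count is established only under the hypotheses of Theorem 3, or where the test of Theorem 1 succeeds. We have not determined how many units of each kind a film contains, nor whether its carriers are mobile.
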